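\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\polyloglog}{polyloglog}

\title{Deterministic Sparse Pattern Matching\\at the Price of a Dense Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Do coin flips help to locate one point set inside another? In the \emph{Constellation} problem we receive sets $P,Q\subseteq[N]$ of size at most $n$ and must list every shift $s$ with $P+s\subseteq Q$. Randomized algorithms achieve time $O(n\log n)$ [Cardoze, Schulman; FOCS~'98], [Jin, Xu; STOC~'24]. The best deterministic bound is $O(n\log^5N\polyloglog N)$ [Fischer; SODA~'24].

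We give a deterministic algorithm with running time $O(n\log n+n\log^\eps N)$, for every constant $\eps>0$. This matches the randomized bound whenever $N\le2^{\polylog n}$. A variant takes time $O(n\log^2n)$ for every~$N$. In fact, we reduce Constellation to dense convolutions of total length $O(n)$, so it inherits improvements over the Fast Fourier Transform. We also obtain faster deterministic algorithms for Sparse Wildcard Matching, Constellation with few mismatches, and sparse nonnegative convolution.

The algorithm has two ingredients. One is a nonnegative function that vanishes exactly on a given set and can be summed over many shifts by a few convolutions. The other is a deterministic construction of linear hash functions that loses only a constant factor in the number of collisions.
\end{abstract}

\section{Introduction}
Slide a star chart across a photograph of the sky and mark every position at which it fits. Can this be done faster with random choices than without? The basic form of this task is the \emph{Constellation} problem: for sets $P,Q\subseteq[N]$ with at most $n$ elements each, list all $s$ such that $P+s\subseteq Q$. Point pattern matching in higher dimensions and wildcard matching in sparse strings both reduce to it~\cite{CS98,CH02,Fis24}.

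Cardoze and Schulman~\cite{CS98} solved Constellation in Monte Carlo time $O(n\log n)$, by hashing to a small universe and applying the Fast Fourier Transform (FFT). Cole and Hariharan~\cite{CH02} found a Las Vegas algorithm with time $O(n\log^2N)$, and Jin and Xu~\cite{JX24} lowered the Las Vegas bound to $O(n\log n)$.

Deterministic algorithms have stayed well behind. Chan and Lewenstein~\cite{CL15} derandomized the choice of the hash functions and reached time $n\cdot2^{O(\sqrt{\log n\log\log N})}$. Fischer~\cite{Fis24} obtained the first bound of the form $O(n\polylog N)$ by replacing hashing with arithmetic circuits and the Baur-Strassen theorem. His algorithm takes time $O(n\log^6N\polyloglog N)$, and he points out how to save one logarithm. To our knowledge this has not been improved. He asks whether $O(n\log^2n\log N)$, or even less, is possible. We take up the strong form of his question:
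\begin{center}
\emph{Can a deterministic algorithm for Constellation be as fast as the randomized ones?}
\end{center}

\subsection{Our Core Results}
The answer is yes for all universes of polynomial, and even quasi-polynomial, size.

\begin{theorem}[Deterministic Constellation]\label{thm:main}
For every constant $\eps>0$, the Constellation problem is in deterministic time $O(n\log n+n\log^\eps N)$. In particular, it is in deterministic time $O(n\log n)$ if $N\le2^{\polylog n}$.
\end{theorem}

This is $O(n\log N)$ for all parameters, which removes more than four logarithmic factors from Fischer's bound and answers his question. For larger universes we do not quite reach the randomized bound, but we come within a factor $\log n$ of it.

\begin{theorem}[Arbitrary Universes]\label{thm:strong}
The Constellation problem is in deterministic time $O(n\log^2n)$, independently of $N$.
\end{theorem}

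We know of no earlier deterministic bound of the form $n\polylog n$.

\paragraph{Sparse versus Dense}
The term $n\log n$ in Theorem~\ref{thm:main} comes only from black-box calls to the FFT. Let $\tau\ge1$ be such that any two vectors of length $m$, where $\sqrt n\le m\le n$, with entries in $[N]$ can be convolved in deterministic time $m\tau$.

\begin{theorem}[Constellation to Dense Convolution]\label{thm:reduction}
For every constant $\eps>0$, the Constellation problem is in deterministic time $O(n\tau+n\min\{\log^\eps N,\log^2n\})$.
\end{theorem}

Some form of dense convolution is unavoidable. For $A,B\subseteq[n]$, a number $s\in[2n-1]$ lies outside $A+B$ exactly if $-A+s\subseteq\{-n,\dots,2n\}\setminus B$. Thus Constellation is at least as hard as Boolean convolution.

The reduction can also take us below $n\log n$. A recent preprint of OpenAI~\cite{OAI26} states the hypothesis of the next corollary with $\kappa=2^{-182}$. None of our other results relies on it.

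\begin{corollary}[Below the FFT]\label{cor:below}
Let $0<\kappa<1$, and suppose that a deterministic multitape Turing machine multiplies $b$-bit integers in time $O(b\log^{1-\kappa}b)$. Then Constellation with $N\le\poly(n)$ is in deterministic time $O(n\log^{1-\kappa}n)$.
\end{corollary}

\subsection{Consequences for Pattern Matching and Sparse Convolution}
Two applications follow by encoding their inputs as integers.

\begin{corollary}[Points and Strings]\label{cor:points}
Exact Point Pattern Matching under translations in constant dimension, and Sparse Wildcard Matching, are in deterministic time $O(n\log n+n\min\{\log^\eps N,\log^2n\})$.
\end{corollary}

Two more follow by inserting our hash functions into the scaling arguments of~\cite{BFN22,Fis24}.

\begin{corollary}[Sparse Nonnegative Convolution]\label{cor:conv}
The convolution of two sparsely given length-$N$ vectors with entries in $[\poly(N)]$ can be computed in deterministic time $O(t\log^2N)$, where $t\ge1$ is its number of nonzero entries.
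\end{corollary}

\begin{corollary}[Constellation with Mismatches]\label{cor:mismatch}
For $1\le k\le(1-\Omega(1))|P|$, all shifts $s$ with $|(P+s)\setminus Q|\le k$ can be listed in deterministic time $O(nk\log^2N)$.
\end{corollary}

In both cases the earlier deterministic bound had $\log^5N\polyloglog N$ in place of $\log^2N$~\cite{BFN22,Fis24}. Corollary~\ref{cor:mismatch} is meant for small $k$. When $k$ and $|P|$ are large, the algorithm of Fischer, Jin and Xu~\cite{FJX25} is faster.

\subsection{Technical Highlights}
We return to hashing. The first step shows how to use good hash functions, and the second shows how to find them.

\paragraph{Step 1: A Function That Vanishes Exactly on \boldmath$Q$}
Suppose that $G$ is zero on $Q$ and at least $1$ elsewhere. Then $s$ is a match exactly if $\sum_{p\in P}G(p+s)=0$. We build $G$ recursively. Take a linear hash function $h$ with $O(n)$ buckets under which most elements of $Q$ are alone in their bucket. Let $Q'$ consist of the others, and let $G'$ be the function for $Q'$. On the bucket of an isolated element $q$, put
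\[
G(x)=G'(x)+G'(q)\cdot\bigl((x-q)^2-1\bigr),
\]
and elsewhere put $G=G'$. The correction creates a zero at $q$, leaves $Q'$ alone, and decreases no other value. Since $h$ is linear, $O(1)$ convolutions sum the correction over $P+s$ for all candidates $s$ at once. The deeper levels need geometrically fewer buckets.

There are $O(\log\log n)$ levels, and each lengthens the numbers by about $2\log N$ bits. To avoid this growth, level $j$ replaces the square by a sum of $(j+1)^2$ cosines, whose values need only about a $(j+1)^{-2}$ fraction of the bits. Then the convolution lengths and the bit lengths both form convergent series.

\paragraph{Step 2: Linear Hashing via Tries}
We embed the instance into $\Z^d$, for constant $d$, and hash by a linear form modulo a power of two. We fix its coefficients from the lowest bit upwards by the method of conditional expectations. The expectations range over about $n^2$ pairs, but the relevant pairs turn out to be exactly those that separate at certain depths of a single trie. So one sort suffices to count them. The trie also lets us look many bits ahead, and $\polyloglog n$ steps are enough.

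Hashing modulo a power of two fails for differences that are divisible by a large power of two. We make these rare by appending nine coordinates. The same search for a linear form also reduces the universe to polynomial size.

\paragraph{Ideas from Earlier Work}
Removing isolated keys level by level and then substituting backwards is the principle behind retrieval data structures~\cite{MWHC96,CKRT04}. Similar peeling is common in randomized sparse convolution; see~\cite{JX24}. Closest to us is the Las Vegas algorithm of Vaughn~\cite{Vau26}, who splits indices into constantly many digits in order to peel with exactly linear hash functions of shrinking range. We use the same lifting. Verifying a proposed alignment by a sum of squares follows~\cite{CH02,CC07}.

On the hashing side, Raman~\cite{Ram96} derandomized multiplicative hashing~\cite{DHKP97} bit by bit, in time quadratic in $n$. Ru\v{z}i\'c~\cite{Ruz09} finds injective maps $(x_0,x_1)\mapsto x_0+ax_1$ by a search guided by inversion counts, and our search can be seen as a $2$-adic relative of his. Choosing bits with the help of a trie of counters appears in~\cite{HMP01}. What we add is the vanishing function of Step~1, and a deterministic construction of the whole peeling with constant loss and in less time than an FFT (for $N\le2^{\polylog n}$).

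\subsection{Open Questions}
\begin{enumerate}
\item \emph{Is deterministic time $O(n\log n)$ possible for every $N$?} Only Lemma~\ref{lem:characters} stands in the way.
\item \emph{Can sparse nonnegative convolution be solved in deterministic time $O(t\log t)$?} Our hash functions need a superset of the support in advance, and finding one costs a factor $\log N$.
\item \emph{Is there a practical version?} Our hidden constants are very large, mostly because of carries between digits.
\end{enumerate}

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and states the hashing theorem. Section~\ref{sec:reduction} derives Theorems~\ref{thm:main}--\ref{thm:reduction} from it, and Section~\ref{sec:hashing} proves it. The corollaries are proved in Section~\ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}
We write $[N]=\{0,\dots,N-1\}$, and logarithms are to base $2$. The distance from a real $\theta$ to the nearest integer is $\|\theta\|$. For nonzero $\delta\in\Z^d$, let $\nu(\delta)$ be the largest $v$ with $\delta\in2^v\Z^d$. A \emph{pair} in a set is an ordered pair $(x,y)$ of distinct elements, and its \emph{valuation} is $\nu(x-y)$. An integer or vector is \emph{short} if it has $O(\log n)$ bits.

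All dimensions are constants, and constants may depend on $\eps$. Since $n$ and $N$ are only upper bounds, we assume that $n$ exceeds a suitable constant and that $n\le N$. All algorithms below are deterministic.

\begin{problem}[Constellation]
For nonempty $P,Q\subseteq[N]$ with $|P|,|Q|\le n$, list all \emph{matches}, that is, all $s\in\Z$ with $P+s\subseteq Q$.
\end{problem}

\paragraph{Machine Model}
As in~\cite{Fis24}, we use a word RAM with $\Theta(\log N)$-bit words and unit-cost arithmetic, shifts and Boolean operations. We can sort $n$ keys of $O(1)$ words in time $O(n\log\log n)$~\cite{Han04}, and $n$ short keys in time $O(n)$ by radix sort. For the bounds that are independent of $N$, we use that $\nu$ can be evaluated on a word in constant time. This needs $O(1)$ precomputed constants that depend only on the word size~\cite{FW93}.

\paragraph{Dense Convolution}
We write $\star$ for cyclic convolution. By cutting vectors and entries into $O(1)$ pieces, an exact cyclic convolution of length $\sqrt n\le m\le O(n)$ takes time $O(m\tau)$, also for signed or complex fixed-point entries of $O(\log N)$ bits. The FFT gives $\tau=O(\log n)$.\footnote{Its roots of unity can be prepared by Newton iteration in time $O(n+\log n\log\log N)$, which is within the bound of Theorem~\ref{thm:main}. For Theorem~\ref{thm:strong} one can avoid this by multiplying polynomials modulo a power of two with $\tau=O(\log n\log\log n)$~\cite{CK91}.}

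\paragraph{Models and Peelings}
The two halves of the paper meet in the following definitions.

\begin{definition}[Model]
A \emph{model} of $Q$ consists of a map $\phi:\Z\to\Z^d$, a set $X\subseteq\Z^d$ of size $O(n)$, and labels $\pi:X\to Q$, such that for all integers $p,s$,
\[
p+s\in Q\quad\Longrightarrow\quad\phi(p)+\phi(s)\in X\ \text{ and }\ \pi(\phi(p)+\phi(s))=p+s.
\]
We require that $\phi$ can be evaluated in constant time on $O(\log N)$-bit integers. The model is \emph{short} if all values of $\phi$ and all points of $X$ are short.
\end{definition}

\begin{definition}[Peeling]
A \emph{peeling} of $X\subseteq\Z^d$ is a chain $X=X_0\supseteq\dots\supseteq X_L=\emptyset$ with $L=O(\log\log n)$, together with group homomorphisms $h_j:\Z^d\to\Z/m_j\Z$ for $j\in[L]$, where $\sqrt n\le m_j\le O(n/2^j)$. Each $q\in X_j\setminus X_{j+1}$ must be the only point of $X_j$ with hash value $h_j(q)$. We say that $q$ \emph{owns} the bucket $h_j(q)$ at level $j$.
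\end{definition}

Note that a point of $X_{j+1}$ never falls into an owned bucket at level $j$.

\begin{theorem}[Deterministic Linear Hashing]\label{thm:hashing}
Given $Q\subseteq[N]$ with $|Q|\le n$, we can compute a short model $(\phi,X,\pi)$ of $Q$ and a peeling of $X$ in time $O(n\min\{\log^\eps N,\log^2n\})$.
\end{theorem}

\section{From Constellation to Dense Convolution}\label{sec:reduction}
In this section $X$ is a set of $O(n)$ short points with a given peeling, and $A,B$ are lists of $O(n)$ short points, possibly with repetitions. Let $g$ be an array indexed by $\Z/m_j\Z$, let $w$ be weights on $A$, and put $y[k]=\sum_{a\in A:\,h_j(a)=-k}w(a)$. As $h_j$ is a homomorphism,
\begin{equation}\label{eq:conv}
\sum_{a\in A}w(a)\,g[h_j(a+b)]=(g\star y)[h_j(b)].
\end{equation}
Hence the left side can be evaluated for all $b\in B$ in time $O(n+m_j\tau)$.

\subsection{Sums That Stay Inside the Set}
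\begin{lemma}[Convolution on a Peeled Set]\label{lem:inside}
Suppose that $A+B\subseteq X$. Let $w,w',f$ be functions on $A,B,X$, respectively, with $O(\log N)$-bit integer values. In time $O(n\tau+n\log\log n)$ we can compute
\begin{enumerate}
\item[(a)] $\sum_{a\in A}w(a)f(a+b)$ for all $b\in B$, and
\item[(b)] $z(x)=\sum_{a+b=x}w(a)w'(b)$ for all $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), define arrays $g_{L-1},\dots,g_0$ in this order. For $q\in X_j\setminus X_{j+1}$ set
\[
g_j[h_j(q)]=f(q)-\sum_{i>j}g_i[h_i(q)],
\]
and let $g_j$ be zero on buckets without an owner. The entries are at most $2^L\max|f|$ in absolute value. For $i<j$ the point $q$ belongs to $X_{i+1}$, so $g_i[h_i(q)]=0$. Therefore $f(x)=\sum_jg_j[h_j(x)]$ on all of $X$, and we apply~\eqref{eq:conv} once per level.

For (b), go through $j=0,\dots,L-1$. Convolving the hashed weights gives the sum of $z$ over each bucket of $h_j$. Subtract the values $z(x)$ for $x\in X\setminus X_j$, which are already known. What remains in the bucket of an owner $q$ is $z(q)$.

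Both parts take time $\sum_jO(n+m_j\tau)=O(nL+n\tau)$.
\end{proof}

\subsection{Detecting Sums That Leave the Set}
The next lemma assumes nothing about $A+B$, which may have quadratic size.

\begin{lemma}[Containment Test]\label{lem:contain}
We can find all $b\in B$ with $A+b\subseteq X$ in time $O(n\tau+n\polyloglog n)$.
\end{lemma}
\begin{proof}
Choose $U\le\poly(n)$ such that the box $\mathcal U=\{-U,\dots,U\}^d$ contains $X$ and $A+B$. Let $\iota(x)=\sum_{i\in[d]}x_i(2U+1)^i$. There is an integer $H=O(\log n)$ such that $0<|\iota(x-y)|<2^H$ for all distinct $x,y\in\mathcal U$. For $j\in[L]$ define
\[
r_j=(j+1)^2,\qquad K_j=2^{\lceil H/r_j\rceil},\qquad\chi_{j,t}(x)=\exp\bigl(2\pi\mathrm i\,\iota(x)/K_j^t\bigr),
\]
and the \emph{penalty}
\[
\psi_j(x)=K_j^2\sum_{t=1}^{r_j}\bigl(1-\operatorname{Re}\chi_{j,t}(x)\bigr).
\]
Clearly $\psi_j(0)=0$ and $0\le\psi_j\le2r_jK_j^2$. Moreover, $\psi_j(x-y)\ge1$ for distinct $x,y\in\mathcal U$. To see this, take the smallest $t$ with $K_j^t\nmid\iota(x-y)$. Then $1\le t\le r_j$, and $\theta=\iota(x-y)/K_j^t$ is a multiple of $1/K_j$ but not an integer. So $1-\cos(2\pi\theta)\ge8\|\theta\|^2\ge8/K_j^2$.

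Now let $G_L=1$, and for $j=L-1,\dots,0$ define $G_j$ on $\mathcal U$ by
\begin{equation}\label{eq:G}
G_j(x)=G_{j+1}(x)+
\begin{cases}
G_{j+1}(q)\,(\psi_j(x-q)-1)&\text{if some $q$ owns $h_j(x)$ at level $j$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Put $\Gamma=\prod_j(2+2r_jK_j^2)$. Since $\sum_j1/r_j$ converges, $\log\Gamma=O(H+L\log(L+1))=O(\log n)$.

\begin{claim}[Correctness]
$G_j$ is zero on $X_j$ and takes values in $[1,\Gamma]$ on $\mathcal U\setminus X_j$.
\end{claim}
\begin{proof}
We use downward induction, the case $j=L$ being trivial. If $x\in X_{j+1}$, its bucket has no owner and $G_j(x)=G_{j+1}(x)=0$. If $x\in X_j\setminus X_{j+1}$, then $x$ is the owner and $G_j(x)=G_{j+1}(x)-G_{j+1}(x)=0$. If $x\notin X_j$, then an owner $q$ of its bucket differs from $x$. The added term is then nonnegative, and $G_j(x)\ge G_{j+1}(x)\ge1$. Finally, $\max G_j\le(1+2r_jK_j^2)\max G_{j+1}$.
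\end{proof}

Thus $\Sigma(b)=\sum_{a\in A}G_0(a+b)$ is zero if $A+b\subseteq X$, and at least $1$ otherwise.

\begin{claim}[Running Time]
All values $\Sigma(b)$ can be computed with error less than $1/2$ in time $O(n\tau+nL^3)$.
\end{claim}
\begin{proof}
We first ignore precision. Evaluating~\eqref{eq:G} on all of $X$, level by level, takes time $O(n\sum_jr_j)=O(nL^3)$. This yields $G_{j+1}(q)$ for each owner $q$ at level $j$. For $0\le t\le r_j$, let $g_{j,t}$ be the array with
\[
g_{j,t}[h_j(q)]=G_{j+1}(q)\,\overline{\chi_{j,t}(q)}
\]
for these owners, and with zeros elsewhere. Note that $\chi_{j,0}=1$. Put $c_{j,0}=r_jK_j^2-1$, and $c_{j,t}=-K_j^2$ for $t\ge1$. Unrolling~\eqref{eq:G} gives
\begin{equation}\label{eq:Sigma}
\Sigma(b)=|A|+\sum_{j\in[L]}\sum_{t=0}^{r_j}c_{j,t}\operatorname{Re}\Bigl(\chi_{j,t}(b)\sum_{a\in A}\chi_{j,t}(a)\,g_{j,t}[h_j(a+b)]\Bigr).
\end{equation}
Each inner sum has the form~\eqref{eq:conv}. The total time is $\sum_jO(r_j(n+n\tau/2^j))=O(nL^3+n\tau)$.

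Now let $\eta=1/\poly(n)$ be a sufficiently small power of two. The argument $\iota(x)/K_j^t\bmod1$ is a binary fraction with at most $H+r_j=O(\log n)$ bits. Cut it into $O(1)$ blocks of $\lfloor\frac12\log n\rfloor$ bits, and multiply tabulated exponentials of the blocks. This evaluates $\chi_{j,t}$ in constant time to any fixed inverse polynomial accuracy. The tables take time $\sqrt n\polylog n$ to fill by power series. So we may assume that all values of $\chi_{j,t}$ and $\psi_j$ have error at most $\eta$.

When evaluating~\eqref{eq:G}, round every result to a multiple of $\eta$. The largest error $e_j$ at level $j$ obeys $e_L=0$ and $e_j\le(2+2r_jK_j^2)e_{j+1}+2\Gamma\eta$. Hence $e_j\le2L\Gamma^2\eta$. We then evaluate~\eqref{eq:Sigma} exactly on these $O(\log n)$-bit approximations. It expands into $O(nL^3)$ products, each with error $O(L\Gamma^3\eta)$. As $\Gamma\le\poly(n)$, the total error is below $1/2$ for a suitable $\eta$.
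\end{proof}

We report those $b$ whose computed value is less than $1/2$.
\end{proof}

\subsection{The Algorithm}
\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:strong} and~\ref{thm:reduction}]
Compute a short model of $Q$ and a peeling by Theorem~\ref{thm:hashing}. Fix $p_0\in P$. Every match lies in $Q-p_0$. Use Lemma~\ref{lem:contain} to compute
\[
S=\{s\in Q-p_0:\phi(p)+\phi(s)\in X\text{ for all }p\in P\}.
\]
By the definition of a model, $S$ contains every match. For $s\in S$ consider
\[
V(s)=\sum_{p\in P}\bigl(\pi(\phi(p)+\phi(s))-p-s\bigr)^2.
\]
If $s$ is a match, then $V(s)=0$, again by the definition of a model. Conversely, if $V(s)=0$, then each $p+s$ equals a label and hence lies in $Q$.

Expand the square. The part $\sum_p(p+s)^2$ takes constant time per shift once $\sum_pp$ and $\sum_pp^2$ are known. The rest is a combination of the sums $\sum_pw(p)f(\phi(p)+\phi(s))$ for $(w(p),f)=(1,\pi^2)$, $(1,\pi)$ and $(p,\pi)$. Lemma~\ref{lem:inside}(a) computes these, because $\phi(P)+\phi(S)\subseteq X$.

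Apart from Theorem~\ref{thm:hashing}, we have spent time $O(n\tau+n\polyloglog n)$. This proves Theorem~\ref{thm:reduction}. The other two theorems follow from the bounds on $\tau$ in Section~\ref{sec:prelim}.
\end{proof}

\section{Deterministic Linear Hashing}\label{sec:hashing}
We now prove Theorem~\ref{thm:hashing}. Section~\ref{sec:form} develops the main tool. We then apply it three times: to shrink the universe, to make large valuations rare, and to build the peeling.

\subsection{Choosing a Linear Form}\label{sec:form}
Let $d\ge2$, and write points as $x=(x_0,\bar x)\in\Z\times\Z^{d-1}$. For $a\in\Z^{d-1}$ let $u_a(x)=x_0+\langle a,\bar x\rangle$. A pair $(x,y)$ of valuation $v$ \emph{survives} $(a,j)$ if
\[
u_a(x-y)\equiv0\pmod{2^{v+j}}.
\]
Every pair survives $(a,0)$, and surviving $(a,j)$ depends only on $a\bmod2^j$. In this subsection and the next, $W$ is a bit length with $\log n\le W\le O(\log N)$.

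\begin{lemma}[Choosing a Linear Form]\label{lem:form}
Let $X\subseteq\Z^d$ consist of $O(n)$ points with $O(W)$-bit coordinates. We are given $r=O(\log W)$ intervals $I_i$ and integers $0\le\ell_i\le O(\log n)$. Let $F_i$ be the set of pairs in $X$ with valuation in $I_i$, and let $\sigma_i(a,j)$ count those that survive $(a,j)$. In time $n\polylog W$ we can find a short vector $a$ with
\[
\sum_i\sigma_i(a,\ell_i)\le4\sum_i2^{-\ell_i}|F_i|.
\]
\end{lemma}
\begin{proof}
Translate $X$ so that all coordinates are nonnegative, and let $D=\lceil\log W\rceil^3$. A \emph{state} is a tuple $(a,j)$ with $1\le j\le O(\log n)$ and $a\in[2^j]^{d-1}$. Its \emph{$b$-children} are the states $(a+2^jc,j+b)$ for $c\in[2^b]^{d-1}$. Only survivors of a state can survive its children.

Consider a survivor of $(a,j)$ with difference $\delta$ and valuation $v$. The vector $\bar\delta/2^v$ has an odd entry. Otherwise $\delta_0/2^v$ would be odd, and so would $u_a(\delta)/2^v$, contradicting $j\ge1$. The pair survives the child $c$ exactly if
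\begin{equation}\label{eq:child}
u_a(\delta)/2^{v+j}+\langle c,\bar\delta/2^v\rangle\equiv0\pmod{2^b}.
\end{equation}
It therefore survives exactly a $2^{-b}$ fraction of the $b$-children. Which ones is determined by its \emph{type} $(u_a(\delta)/2^{v+j},\,\bar\delta/2^v)\bmod2^b\in[2^b]^d$.

\begin{claim}[Counting Survivors]\label{clm:count}
Let $(a,j)$ be a state and $1\le b\le\frac{\log n}{2d}$. In time $n\polylog W$ we can compute $\sigma_i(a,j)$, as well as estimates $\tilde\sigma_i(c)\ge\sigma_i(a+2^jc,j+b)$ for all $b$-children, whose average is at most $2^{-b}\sigma_i(a,j)+\xi$. Here $\xi=0$ if $2^b\le2D^2$ or $\sigma_i(a,j)\le n$, and $\xi=|X|\,2^{2bd}\,W$ otherwise.
\end{claim}
\begin{proof}
Let a superscript $(v)$ denote bit number $v$, taken coordinatewise for vectors. Give each point $x$ the key
\[
u_a(x)\bmod2^j,\quad\bar x^{(0)},\ u_a(x)^{(j)},\quad\bar x^{(1)},\ u_a(x)^{(j+1)},\quad\bar x^{(2)},\ u_a(x)^{(j+2)},\quad\dots
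\]
We continue for $O(W)$ symbols, enough to cover all bits and $2b$ further symbols. The keys of $x$ and $y$ first differ at the symbol $\bar x^{(v)}$ exactly if $\nu(\bar x-\bar y)=v$ and $2^{v+j}\mid u_a(x-y)$. By the discussion above, this holds exactly if the pair has valuation $v$ and survives $(a,j)$.

Interleaving the bits of a key by masks and shifts takes time $\polylog W$. So does finding the longest common prefix of two keys by binary search. Thus we can sort the keys and build their compressed trie, with leaf counts, in time $n\polylog W$. Call a node a \emph{fork} if it branches on a symbol $\bar x^{(v)}$ with $v\in I_i$. The survivors in $F_i$ are the pairs of leaves whose lowest common ancestor is a fork. So the leaf counts give $\sigma_i(a,j)$ in time $O(n)$.

If $2^b\le2D^2$, there are only $\polylog W$ children, and we count exactly for each of them in this way. Otherwise we build a histogram of types. From it, \eqref{eq:child} gives the counts for all children in time $O(2^{2bd})=O(n)$. If $\sigma_i(a,j)\le n$, we list the survivors from the trie and obtain the exact histogram.

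In the remaining case, call a node \emph{large} if it has at least $\theta=2^{2bd}W$ leaves. The trie has depth $O(W)$, so there are $O(Wn/\theta)=O(n/2^{2bd})$ large forks. At each of them, group the leaves by their next $2b$ symbols. There are at most $2^{bd}$ groups, and a walk down the compressed trie finds them and their sizes in time $O(2^{bd})$. Two leaves that separate at this fork agree on all lower bits, so their groups determine their type. Going through all pairs of groups, we record all survivors at large forks in total time $O(n)$.

A point $x$ has fewer than $\theta$ partners that we have missed, since they all lie below the highest ancestor of $x$ that is not large. We count each of the at most $|X|\theta$ missed pairs as surviving every child.
\end{proof}

\emph{The search.} In a state $(a,j)$, call $i$ \emph{active} if $\ell_i>j$, and define
\[
\Phi(a,j)=\sum_{i\text{ inactive}}\sigma_i(a,\ell_i)+\sum_{i\text{ active}}2^{j-\ell_i}\sigma_i(a,j).
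\]
We start at $(0,1)$, where $\Phi\le2\sum_i2^{-\ell_i}|F_i|$, and move to children until no index is active. It suffices to show that $\Phi$ at most doubles on the way.

Among the active indices with $\sigma_i(a,j)>n$, let the \emph{critical} index $i^*$ be one with the smallest count, and put $K=\sigma_{i^*}(a,j)/n$. Define
\[
b^*=\begin{cases}
\lceil2\log D\rceil&\text{if }K<W^8,\\
\lfloor(\log K)/(4d)\rfloor&\text{if }K\ge W^8,\\
\infty&\text{if there is no critical index,}
\end{cases}
\qquad
b=\min\Bigl\{b^*,\ \Bigl\lfloor\frac{\log n}{2d}\Bigr\rfloor,\ \min_{i\text{ active}}(\ell_i-j)\Bigr\}.
\]
Apply Claim~\ref{clm:count} with this $b$ to each active $i$. If $\xi\ne0$, then $K\ge W^8$ and $\sigma_i(a,j)\ge Kn$. In that case $2^{(2d+1)b}\le K^{3/4}$ and $K^{1/4}\ge W^2$, so $2^bD\xi=O(nK^{3/4}WD)\le Kn$. Hence for every active $i$,
\begin{equation}\label{eq:avg}
\text{the average of $\tilde\sigma_i(c)$ over all $c$ is at most }(1+1/D)\,2^{-b}\sigma_i(a,j).
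\end{equation}

Call a child \emph{admissible} if $\tilde\sigma_{i^*}(c)\le2D\cdot2^{-b}\sigma_{i^*}(a,j)$. If there is no critical index, all children are admissible. By~\eqref{eq:avg} and Markov's inequality, at least a $1-1/D$ fraction of the children is admissible. We move to the admissible child that minimizes $\sum_{i\text{ active}}2^{j+b-\ell_i}\tilde\sigma_i(c)$. The inactive terms of $\Phi$ do not change. So by~\eqref{eq:avg}, this step multiplies $\Phi$ by at most $(1+1/D)/(1-1/D)$.

\begin{claim}[Number of Steps]
The search ends after $O(\log^2W)$ steps.
\end{claim}
\begin{proof}
A step with $b<b^*$ either makes an index inactive or increases $j$ by $\Omega(\log n)$. There are at most $r+O(1)$ such steps.

A step with $b=b^*$ divides the critical count by at least $2^b/(2D)$. If $K\ge W^8$, this factor is at least $K^{1/(4d)}/(4D)\ge K^{1/(8d)}$, so $\log K$ shrinks by a constant factor. If $K<W^8$, the factor is at least $D/2\ge2$. Counts never increase, and $1<K\le O(n)$ for a critical index. Therefore each index is critical in $O(\log\log n)$ steps of the first kind and $O(\log W)$ steps of the second kind.
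\end{proof}

The number of steps is $o(D)$, so $\Phi$ at most doubles. Each step takes time $n\polylog W$.
\end{proof}

\begin{lemma}[Eliminating All Pairs]\label{lem:allpairs}
Let $Z\subseteq\Z^2$ have $O(W)$-bit coordinates and $2\le|Z|\le O(n)$. Let $\ell=\lceil2\log|Z|\rceil+3$. We can find $a\in[2^\ell]$ such that no pair in $Z$ survives $(a,\ell)$, in time $n\polylog W$. If $Z$ is short, time $O(|Z|\log n)$ also suffices, after a one-time preprocessing in time $O(n)$.
\end{lemma}
\begin{proof}
The first bound is Lemma~\ref{lem:form} with one interval containing all valuations, as $4\cdot2^{-\ell}|Z|^2<1$.

For the second, start at $(0,1)$ and repeatedly move to the $1$-child with fewer survivors. Each step at least halves their number, so none is left at $j=\ell$. We count survivors with the trie from Claim~\ref{clm:count}. Its keys are now short, so precomputed tables give keys and common prefixes in constant time. Radix sort in base $|Z|$ takes time $O(|Z|\log n/\log|Z|)$, and there are $O(\log|Z|)$ steps.
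\end{proof}

\subsection{Shrinking the Universe}
\begin{lemma}[Three Separating Multipliers]\label{lem:characters}
Let $Y$ be a set of $O(n)$ integers with diameter less than $2^W$. Let $b$ be an integer with $3\log n\le b\le O(W)$, and put $M=2^{3b}$. We can find binary fractions $\alpha_0,\alpha_1,\alpha_2$ of $O(W)$ bits such that every pair $(y,y')$ in $Y$ has $\|\alpha_\rho(y-y')\|>1/M$ for some $\rho$. This takes time $\lceil W/b\rceil\,n\polylog W$. If $b=O(\log n)$, time $O(n\log^2n)$ also suffices.
\end{lemma}
\begin{proof}
Translate $Y$ into $[2^W]$. The multiplier $\alpha=\alpha_\rho$ is responsible for the valuations in the blocks $[s,s+b)$, where $s=kb<W$ and $k\ge0$ satisfies $k\equiv\rho\pmod3$. Start with $\alpha=0$ and run one round for each such $s$, in decreasing order. Round $s$ adds $a/(2^sM)$ to $\alpha$, for an integer $a$ to be chosen. This does not change $\alpha\delta\bmod1$ when $2^{s+3b}\mid\delta$. Thus the pairs handled in earlier rounds stay separated.

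A \emph{cluster} of round $s$ is a nonempty intersection of $Y$ with a residue class modulo $2^s$. Each cluster has an \emph{anchor} $o$, which may be any integer in that class. For $y$ in the cluster put
\[
u(y)=\lfloor M\alpha(y-o)\rfloor\bmod M,\qquad z(y)=\frac{y-o}{2^s}\bmod M.
\]
A pair $(y,y')$ with valuation in $[s,s+b)$ lies in one cluster and has $\nu(z(y)-z(y'))<b$. We choose $a$ such that all these pairs satisfy
\begin{equation}\label{eq:round}
u(y)-u(y')+e+a\,(z(y)-z(y'))\not\equiv0\pmod M\qquad\text{for all }e\in\{-1,0,1\}.
\end{equation}
After the update, $M\alpha(y-y')$ differs by less than $1$, modulo $M$, from $u(y)-u(y')+a(z(y)-z(y'))$. By~\eqref{eq:round}, this integer has distance at least $2$ from $M\Z$. So $\|\alpha(y-y')\|>1/M$, as required. We give two ways to find $a$.

\emph{First implementation.} Use the anchors $o=y\bmod2^s$, and apply Lemma~\ref{lem:allpairs} to
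\[
Z=\{(u(y)+e,\,z(y)):y\in Y,\ e\in\{0,1\}\}.
\]
Its parameter satisfies $\ell\le b$. The left side of~\eqref{eq:round} is $u_a(\delta)$ for a nonzero difference $\delta$ of $Z$ with $\nu(\delta)<b$. It is not divisible by $2^{\nu(\delta)+\ell}$, and hence not by $M$. There are at most $\lceil W/b\rceil$ rounds.

\emph{Second implementation.} Let $b=O(\log n)$. Initially the clusters are singletons, anchored at themselves, and from round to round they merge. Sort $Y$ by reversed binary expansion, using $\nu$ to compare in constant time. Clusters are intervals in this order, and the valuations of neighbors tell us in which round they merge. So all merges can be scheduled in time $O(n\log n)$. Rounds without a merge have no pair to handle and are skipped.

When clusters merge, call the elements of one largest part \emph{heavy} and all others \emph{light}. The new cluster keeps the anchor of the heavy part. The cluster of a light element at least doubles, so each element is light $O(\log n)$ times. It remains to run a round in time $O(\log n)$ per light element.

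Each cluster stores the multiset of its values $u(y)$ in a binary trie with counters, lowest bit first. Later updates of $\alpha$ do not change $u(y)$ as long as $y$ keeps its anchor. Hence the trie of a heavy part is up to date. Heavy elements have $z(y)=0$, so~\eqref{eq:round} never concerns two of them.

First apply the second bound of Lemma~\ref{lem:allpairs} to the set $Z$ formed from all light elements of the round. This fixes $a\bmod2^b$. It ensures~\eqref{eq:round} for pairs of light elements, whatever the higher bits of $a$ are.

Next consider the triples $(y,y',e)$ with $y$ light, $y'$ heavy in the same cluster, $v=\nu(z(y))<b$ and $e\in\{-1,0,1\}$. Call such a triple \emph{bad at level $j$} if
\[
u(y)+e+az(y)\equiv u(y')\pmod{2^{v+j}}.
\]
This depends only on $a\bmod2^j$. Flipping bit $j$ of $a$ flips bit $v+j$ of the left side. So a triple that is bad at level $j$ stays bad at level $j+1$ for exactly one value of that bit. For $j=b,\dots,2b-1$ we choose the value that leaves fewer bad triples in total. There are at most $3|Y|^2<2^b$ triples, so none is bad at level $2b$. As $v+2b<3b$, this gives~\eqref{eq:round} for $(y,y')$, and by symmetry for $(y',y)$.

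For fixed $(y,e)$, the number of bad triples at level $j$ is the counter of one node at depth $v+j$ of the heavy trie, or zero if that node is absent. The two options at the next level are its children. Keeping a pointer to this node, we spend time $O(b)$ per light element. Finally, we insert the new values $u(y)$ of the light elements into the heavy trie, again in time $O(b)$ each.
\end{proof}

We change models by the following operation. Let $(\phi,X,\pi)$ be a model, let $\gamma:\Z^d\to\Z^{d'}$ be computable in constant time, and let $E\subseteq\Z^{d'}$ have constant size. Suppose that
\begin{itemize}
\item $\gamma(x)+\gamma(y)-\gamma(x+y)\in E$ for all $x,y\in\Z^d$, and
\item the sets $\gamma(x)+E$ for $x\in X$ are pairwise disjoint.
\end{itemize}
Then $\gamma\circ\phi$ and $\gamma(X)+E$ form a model, in which the points of $\gamma(x)+E$ get the label $\pi(x)$. We call this \emph{refining} by $(\gamma,E)$. We refine only a constant number of times in total, so the size stays $O(n)$.

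\begin{lemma}[Short Model]\label{lem:short}
A short one-dimensional model of $Q$ can be computed in time $O(n\min\{\log^\eps N,\log^2n\})$.
\end{lemma}
\begin{proof}
Begin with $X=Q$, with $\phi$ and $\pi$ the identity, and with $W=\lceil\log N\rceil$. Given a one-dimensional model in which $X$ has diameter less than $2^W$, apply Lemma~\ref{lem:characters} to $X$ and let
\[
\gamma_\rho(x)=\lfloor4M\alpha_\rho x\rfloor\bmod4M,\qquad\gamma(x)=\sum_{\rho=0}^2(16M)^\rho\gamma_\rho(x).
\]
The error $\gamma_\rho(x)+\gamma_\rho(y)-\gamma_\rho(x+y)$ lies in $E_0=\{-1,0,4M-1,4M\}$. Accordingly, let $E$ consist of the sums $\sum_\rho(16M)^\rho e_\rho$ with $e_\rho\in E_0$.

Suppose that $\gamma(x)+E$ meets $\gamma(y)+E$ for $x,y\in X$. The numbers $\gamma_\rho(\cdot)+e_\rho$ lie in $[-1,8M)$, so they must agree for each $\rho$ separately. Then $\gamma_\rho(x)-\gamma_\rho(y)$ is congruent to $-1$, $0$ or $1$ modulo $4M$. It follows that $\|\alpha_\rho(x-y)\|<1/(2M)$ for all $\rho$, and therefore $x=y$. So we may refine by $(\gamma,E)$, which replaces $W$ by $9b+12$.

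For the bound $O(n\log^2n)$, do this once with $b=\lceil3\log n\rceil$. For the other bound, put $\Lambda=\log^{\eps/2}N$ and do it $\lceil2/\eps\rceil$ times, each time with $b=\lceil\max\{3\log n,W/\Lambda\}\rceil$. One application takes time $n\Lambda\polyloglog N=O(n\log^\eps N)$ and replaces $W$ by at most $9W/\Lambda+O(\log n)$. In the end $W=O(\log n)$.
\end{proof}

\subsection{Making Large Valuations Rare}
\begin{lemma}[Spreading]\label{lem:spread}
In time $n\polyloglog n$, a short one-dimensional model can be turned into a short model of dimension at least $2$ whose set $X$ satisfies
\begin{equation}\label{eq:spread}
\sum_{\text{pairs }(x,y)\text{ in }X}2^{8\nu(x-y)}=O(n^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $\beta=\lfloor(\log n)/200\rfloor$ and $B=2^\beta$. Choose a constant $d\ge2$ with $X\subseteq[-B^d,B^d)$. We first refine by the map that sends $x$ to its $d-1$ lowest base-$B$ digits, followed by $\lfloor x/B^{d-1}\rfloor$. Its error vectors are determined by $d-1$ carry bits and have entries in $[-1,B]$. The linear form $\sum_ix_iB^i$ vanishes on them and recovers the original integer, which gives disjointness. Let $X$ now denote the refined set. Its coordinates lie in $[-2B,2B]$, so every pair has valuation at most $\beta+2$.

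Apply Lemma~\ref{lem:form} with $W=O(\log n)$, one interval containing all valuations, and $\ell_1=8\beta$. Put $R=2^{9\beta+2}$ and $\lambda(x)=u_a(x)\bmod R\in[R]$. A pair with $\lambda(x)=\lambda(y)$ survives $(a,8\beta)$, so there are $O(n^2/B^8)$ such pairs.

Find a prime $t\in(2R,4R)$ by trial division, and note that $t=O(n^{9/200})$. For $c\in[t]^9$ define
\[
\gamma_c(x)=\bigl(x,\ c_1\lambda(x)\bmod t,\ \dots,\ c_9\lambda(x)\bmod t\bigr).
\]
We always have $\lambda(x)+\lambda(y)-\lambda(x+y)\in\{0,R\}$. So the errors of $\gamma_c$ lie in the constant-size set $E_c$ of all vectors $(0,e_1,\dots,e_9)$ with $-t<e_i<2t$ and $e_i\equiv c_i\omega R\pmod t$ for a common $\omega\in\{0,1\}$. Disjointness holds because $\gamma_c$ retains $x$. We will refine by $(\gamma_c,E_c)$ for a good $c$.

Each pair in the refined set comes from some $x,y\in X$, and each choice of $x,y$ accounts for $O(1)$ pairs. The nine new coordinates of the difference lie in $(-4t,4t)$. We distinguish three cases.
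\begin{itemize}
\item \emph{$x=y$.} These $O(n)$ pairs contribute at most $(4t)^8=O(n)$ each to~\eqref{eq:spread}.
\item \emph{$x\ne y$ and $\lambda(x)=\lambda(y)$.} These $O(n^2/B^8)$ pairs contribute at most $(4B)^8$ each.
\item \emph{$\lambda(x)\ne\lambda(y)$.} The $i$-th new coordinate of the difference is congruent to $c_i\Delta$ modulo $t$, where $\Delta=\lambda(x)-\lambda(y)+\omega R$ for some $\omega\in\{-1,0,1\}$ independent of $i$. Note that $0<|\Delta|<2R<t$.
\end{itemize}
For the last case, let $f_c(\Delta)=2^{8v}$ for the largest $v\le\beta+2$ such that each $c_i\Delta$ is congruent modulo $t$ to a multiple of $2^v$ in $(-4t,4t)$. This case then contributes $O(\Psi(c))$, where
\[
\Psi(c)=\sum_{\substack{x,y\in X\\\lambda(x)\ne\lambda(y)}}\ \sum_{\omega=-1}^1f_c(\lambda(x)-\lambda(y)+\omega R).
\]
The interval $(-4t,4t)$ contains at most $9t/2^v$ multiples of $2^v$. For uniformly random $c$, the nine residues $c_i\Delta$ are independent and uniform. So the expectation of $f_c(\Delta)$ is at most $\sum_{v\ge0}2^{8v}(9/2^v)^9=O(1)$, and some $c$ has $\Psi(c)=O(n^2)$.

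From the histogram of $\lambda$ on $X$ we can evaluate $\Psi(c)$ in time $O(t^3)$. Trying all $c$ takes time $O(t^{12})=O(n)$.
\end{proof}

\subsection{Constructing the Peeling}
\begin{lemma}[Peeling]\label{lem:peel}
Let $X\subseteq\Z^d$, with $d\ge2$, be a set of $O(n)$ short points that satisfies~\eqref{eq:spread}. Then a peeling of $X$ can be computed in time $n\polyloglog n$.
\end{lemma}
\begin{proof}
Let $n_0\ge n$ be a constant multiple of $n$ such that $|X|\le n_0/2$ and the sum in~\eqref{eq:spread} is at most $n_0^2$. Suppose that $X_j$ has been constructed and has size $y\ge1$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\sum_{\text{pairs }(x,x')\text{ in }X_j}4^{\nu(x-x')}\le(y^2)^{3/4}(n_0^2)^{1/4}=y^{3/2}n_0^{1/2}.
\end{equation}
Let $m_j=2^\ell$ be the least power of two that is at least $4n_0^{3/4}y^{1/4}$. Apply Lemma~\ref{lem:form} to $X_j$ with $W=O(\log n)$ and
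\[
I_0=\{0\},\qquad I_i=[2^{i-1},2^i)\ \text{ for }1\le i\le O(\log\log n),\qquad\ell_i=\max\{0,\ \ell-2^i+1\},
\]
using enough intervals to cover all valuations. Put $h_j(x)=u_a(x)\bmod m_j$. Let $X_{j+1}$ consist of the points of $X_j$ that share their hash value with another point of $X_j$.

A colliding pair of valuation $v\in I_i$ survives $(a,\ell_i)$, since either $\ell_i=0$ or $v+\ell_i\le\ell$. Moreover, $2^{-\ell_i}\le2^{2^i-1-\ell}\le4^v/m_j$ for every $v\in I_i$. By Lemma~\ref{lem:form} and~\eqref{eq:holder}, the number of colliding pairs, and hence $|X_{j+1}|$, is at most
\[
4y^{3/2}n_0^{1/2}/m_j\le n_0\,(y/n_0)^{5/4}.
\]
By induction $|X_j|\le n_0\cdot2^{-(5/4)^j}$, so $X_L$ is empty for some $L=O(\log\log n)$. Also $\sqrt n\le m_j\le8n_0\cdot2^{-(5/4)^j/4}=O(n/2^j)$. Each level takes time $n\polyloglog n$.
\end{proof}

Applying Lemmas~\ref{lem:short}, \ref{lem:spread} and~\ref{lem:peel} in turn proves Theorem~\ref{thm:hashing}.

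\section{Corollaries for Pattern Matching and Convolution}\label{sec:cor}
\subsection{Corollary for Faster Multiplication}
\begin{proof}[Proof of Corollary~\ref{cor:below}]
Let $\sqrt n\le m\le n$. By Kronecker substitution, a convolution of length $m$ with short entries is one multiplication of $O(m\log n)$-bit integers. The Turing machine needs $O(m\log^{2-\kappa}n)$ steps for it.

We use the classical block simulation~\cite{HPV75}. Cut the tapes into blocks of $\lfloor c\log n\rfloor$ cells, for a small constant $c>0$. The effect of the next $\lfloor c\log n\rfloor$ steps depends only on the state, the three blocks around each head, and the head positions within them. If $c$ is small enough, all cases can be tabulated in time $O(\sqrt n)$. The word RAM then performs $\Omega(\log n)$ steps per lookup. Hence $\tau=O(\log^{1-\kappa}n)$, and we apply Theorem~\ref{thm:reduction} with $\eps=1-\kappa$.
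\end{proof}

\subsection{Corollaries for Points and Strings}
In \emph{exact Point Pattern Matching} under translations we are given $P,Q\subseteq[N]^d$ of size at most $n$, and list all $s\in\Z^d$ with $P+s\subseteq Q$. In \emph{Sparse Wildcard Matching} we list the occurrences of a pattern of length $M$ in a text of length $N$. The text has at most $n$ nonzero letters. The pattern consists of wildcards and between $1$ and $n$ nonzero letters. Letters are integers in $[\poly(N)]$, and both strings are given sparsely.

\begin{proof}[Proof of Corollary~\ref{cor:points}]
For points, use the linear encoding $\iota(x)=\sum_ix_i(4N)^i$ as in~\cite{Fis24}, and fix $p_0\in P$. Every match of the encoded instance has the form $\iota(q-p_0)$ with $q\in Q$. For $p\in P$ and $q'\in Q$, the vector $p+(q-p_0)-q'$ has entries in $(-2N,2N)$, so it is zero exactly if its encoding is. Thus the matches of the two instances correspond to each other.

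For strings, encode a nonzero letter $\sigma$ at position $i$ as $i+N\sigma$, and keep the matches $s$ with $0\le s\le N-M$. For such $s$, a pattern position $i$ and a text position $i'$, we have $i+s+N\sigma=i'+N\sigma'$ exactly if $i+s=i'$ and $\sigma=\sigma'$.

Both universes have size $\poly(N)$, so Theorems~\ref{thm:main} and~\ref{thm:strong} apply.
\end{proof}

\subsection{Corollaries for Sparse Convolution and Mismatches}
\begin{lemma}[Known Support]\label{lem:support}
Let $A,B,T\subseteq[O(N)]$ be nonempty with $A+B\subseteq T$. Let $w,w',f$ be functions on $A,B,T$, respectively, with $O(\log N)$-bit integer values. In time $O(|T|\log N)$ we can compute the sums $\sum_{a\in A}w(a)f(a+b)$ for all $b\in B$, and the convolution of $w$ and $w'$.
\end{lemma}
\begin{proof}
Note that $|A|,|B|\le|T|$. Apply Theorem~\ref{thm:hashing} to $T$, so that $\phi(A)+\phi(B)\subseteq X$. For the sums, use Lemma~\ref{lem:inside}(a) with $f\circ\pi$. For the convolution, use Lemma~\ref{lem:inside}(b) and add up the values $z(x)$ that carry the same label.
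\end{proof}

Below, $A_i$ denotes $\{a\bmod2^i:a\in A\}\subseteq[2^i]$, and likewise for $B$, $P$ and $Q$.

\begin{proof}[Proof of Corollary~\ref{cor:conv}]
Let $A,B$ be the supports of the inputs, so that $|A+B|=t$. We compute the sets $T_i=(A+B)\bmod2^i$ in order, starting from $T_0=\{0\}$. The sumset $A_{i+1}+B_{i+1}$ lies in $T_i+2^i\cdot\{0,1,2,3\}$, which has size at most $4t$. Lemma~\ref{lem:support} with unit weights therefore yields this sumset, and hence $T_{i+1}$. Once $2^i\ge2N$ we know $A+B$, and one more call gives the convolution. In total there are $O(\log N)$ calls of cost $O(t\log N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mismatch}]
We follow the scaling of~\cite{Fis24}. Let $S_i$ be the set of $s\in[2^i]$ for which at most $k$ elements $p\in P$ have $(p+s)\bmod2^i\notin Q_i$. Let $T_i=(P+S_i)\bmod2^i$. Each $s\in S_i$ accounts for at least $|P|-k$ of the tuples $(p,q)\in P\times Q_i$ through $s\equiv q-p\pmod{2^i}$. Hence
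\[
|S_i|\le\frac{|P|\,|Q|}{|P|-k}=O(n),\qquad|T_i|\le|Q|+k|S_i|=O(nk).
\]
Start from $S_0=T_0=\{0\}$, and stop with empty output if some $S_i$ is empty. The set $S_{i+1}$ lies in $C=S_i+\{0,2^i\}$, and $P_{i+1}+C$ lies in $T=T_i+2^i\cdot\{0,1,2,3\}$. Weight each element of $P_{i+1}$ by its number of preimages in $P$. Let $f(x)$, for $x\in T$, indicate whether $x\bmod2^{i+1}\notin Q_{i+1}$. Then Lemma~\ref{lem:support} counts the mismatches of every $s\in C$, which gives $S_{i+1}$. A second call computes $P_{i+1}+S_{i+1}$, and hence $T_{i+1}$.

After $O(\log N)$ rounds of cost $O(nk\log N)$ we have $2^i\ge2N$. Every element of $S_i$ is congruent to some difference $q-p$, so it has a unique representative $s\in(-N,N)$. For such $s$, the congruence $p+s\equiv q\pmod{2^i}$ is an equality. These representatives are therefore exactly the shifts with at most $k$ mismatches.
\end{proof}

\end{document}
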